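\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\rd{\bR^d}
\def\rdd{\bR^{2d}}
\def\cF{\mathcal{F}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\lan{\langle}
\def\ran{\rangle}
\def\vp{\varphi}
\def\veps{\varepsilon}
\def\vpe{\vp_{\veps}}
\def\g{\gamma}
\def\ird{\int_{\rd}}
\def\irdd{\int_{\rdd}}
\def\hbi{\frac{i}{\hbar}}
\def\hbid{\frac{i}{2\hbar}}
\def\smo{\setminus\{0\}}
\def\Sjo{M^{\infty,1}}
\def\Sjord{M^{\infty,1}(\rd)}
\def\fSjord{W^{\infty,1}(\rd)}

\begin{document}

\title[A diagonal formula for Fresnel integrals]{A diagonal formula for Fresnel integrals on the Sj\"ostrand class}
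\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazzucchi, Nicola and Trapasso proved that every function in the Sj\"ostrand class $\Sjord$ is Fresnel integrable, and that its Fresnel integral obeys a Parseval formula in phase space. We give a short proof of this theorem which needs no decay estimates. Completing a square turns the Fresnel integral into the integral of the Gabor transform along the diagonal of phase space, and this converges by the definition of $\Sjo$. The Parseval formula is an average of the same identity over the translates of the diagonal. The argument also covers distributions in $W^{\infty,1}$. As a byproduct, it gives the exact $\Sjo\to L^\infty$ norm of the free Schr\"odinger propagator for every Schwartz window.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fresnel integrability and the Sj\"ostrand class}
Let $\hbar>0$ and let $f$ be a bounded measurable function on $\rd$. Following the usual regularization of oscillatory integrals \cite{HorBook}, the \textit{Fresnel integral} of $f$ is
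\begin{equation}\label{eq-intro-def}
L(f)=\lim_{\veps\downarrow0}\ird F_+(y)f(y)\vp(\veps y)\,dy,\qquad F_+(y)\coloneqq(2\pi i\hbar)^{-d/2}e^{\hbid|y|^2},
\end{equation}
provided that the limit exists and has the same value for all $\vp\in\cS(\rd)$ with $\vp(0)=1$. This is the case when $f$ is the Fourier transform of a finite complex measure \cite{AlBr,ELT}, the class on which the Albeverio--H{\o}egh-Krohn theory of Feynman path integrals is built \cite{AlHKMa}.

Mazzucchi, Nicola and Trapasso \cite[Theorem 3.4]{MNT} extended this fact to a strictly larger space, the \textit{Sj\"ostrand class} $\Sjord$ \cite{fei,sjo}. They also proved the representation formula
\begin{equation}\label{eq-intro-parseval}
L(f)=\frac{1}{\lan\g,g\ran}\irdd V_gF_+(x,\xi)\,\cV_\g f(x,\xi)\,dx\,d\xi
\end{equation}
for all windows $g,\g\in\cS(\rd)$ with $\lan\g,g\ran\ne0$. Here $V_g$ is the Gabor transform and $\cV_\g f=\overline{V_\g\bar f}$; see Section \ref{sec-prelim}. (We number the results of \cite{MNT} as in the arXiv version.)

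Their proof passes to the limit in an integral over the whole phase space, and rests on two estimates. The first is the rapid decay of $V_gF_+$ away from the diagonal, obtained by a recursive integration by parts \cite[Lemma 3.2]{MNT}. The second is an integrable majorant, uniform in $\veps$, for the Gabor transforms of the functions $f\vp(\veps\,\cdot)$ \cite[Lemma 3.3]{MNT}. It uses Voigt's factorization theorem for the Schwartz class \cite{voigt}, a convolution formula for the Gabor transform of a product, and a further integration by parts.

\subsection{Integration along the diagonal}
The purpose of this note is to show that neither estimate is needed. We prove that
\begin{equation}\label{eq-intro-diag}
\lan\g,F_+\ran\,L(f)=(2\pi\hbar)^{-d/2}\ird e^{-\hbid|x|^2}\,\cV_\g f(x,x)\,dx
\end{equation}
for every window $\g$. For integrable $f$ this is just Fubini's theorem. For $f\in\Sjo$ the right-hand side still converges absolutely, because $\Sjo$ is defined by the integrability of $\sup_x|\cV_\g f(x,\xi)|$. The cutoff in \eqref{eq-intro-def} merely averages over small translates of the diagonal, so it can be removed by dominated convergence. Finally, modulating $\g$ moves \eqref{eq-intro-diag} to any translate of the diagonal, and integrating over all the translates gives \eqref{eq-intro-parseval}.

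Several ingredients come from earlier work. Expanding the cutoff in plane waves is the classical device for Fourier transforms of measures \cite{AlBr,ELT}, and it appears in \cite[Appendix A]{MNT}. That quadratic phases act on the Gabor transform by shears is a standard fact of time-frequency analysis. The closest result is the representation of the free Schr\"odinger flow by Kato, Kobayashi and Ito \cite{KKI1} (see also \cite[Theorem C]{KKI2}). Formula \eqref{eq-intro-diag} can be read as a combination of their identity with Fourier inversion; see Remark \ref{rem-KKI}. The existence of the limit \eqref{eq-intro-def} can also be deduced from Sj\"ostrand's theorem that convolution with a nondegenerate imaginary Gaussian preserves $\Sjo$ \cite{sjo}, or from its extension to modulation spaces in \cite{BGOR}. None of these theorems is used in our proofs.

\subsection*{Summary of the main results}
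\begin{enumerate}
\item Lemma \ref{lem-diag} and Theorem \ref{thm-main} together prove \cite[Theorem 3.4]{MNT} in full. The reader interested only in that theorem can stop there.
\item Theorem \ref{thm-W} shows that the same proof gives the version for distributions in $\fSjord$, which is \cite[Theorem 3.6]{MNT}.
\item Theorems \ref{thm-norm} and \ref{thm-schro} compute the exact norms of $L$ and of the free propagator on $\Sjord$ for an arbitrary window. For Gaussian windows they reduce to \cite[Theorems 4.1 and 4.3]{MNT}.
\end{enumerate}
We do not revisit the infinite dimensional constructions of \cite{MNT}, which take these results as input.

\section{Preliminary materials}\label{sec-prelim}

\subsection{Notation}
We keep the normalizations of \cite{MNT}, and set
\[
c\coloneqq(2\pi\hbar)^{-d/2},\qquad E(x)\coloneqq e^{\hbid|x|^2}.
\]
Thus $F_+=e^{-i\pi d/4}cE$ and $|F_+|=c$. We write $\lan u,v\ran=\int u\bar v$ whenever $u\bar v$ is integrable. The Fourier transform
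\[
\hat u(\xi)=\cF u(\xi)=c\ird e^{-\hbi\xi\cdot y}u(y)\,dy
\]
is unitary on $L^2(\rd)$. For $\vp\in\cS(\rd)$ and $\veps>0$ we put $\vpe(y)\coloneqq\vp(\veps y)$.

\subsection{The Gabor transform and the Sj\"ostrand class}
For $f\in\cS'(\rd)$ and $g,\g\in\cS(\rd)$ we set
\begin{align*}
V_gf(x,\xi)&\coloneqq c\ird e^{-\hbi\xi\cdot y}f(y)\overline{g(y-x)}\,dy,\\
\cV_\g f(x,\xi)&\coloneqq c\ird e^{\hbi\xi\cdot y}f(y)\g(y-x)\,dy=V_{\bar\g}f(x,-\xi),
\end{align*}
where the integrals denote the action of $f$ on a test function. Both transforms are continuous on $\rdd$. The space $\Sjord$ consists of the $f\in\cS'(\rd)$ such that
\[
\|f\|_{(g)}\coloneqq\ird\sup_{x\in\rd}|V_gf(x,\xi)|\,d\xi<\infty
\]
for one, and then for every, $g\in\cS(\rd)\smo$. This independence of the window \cite[Proposition 11.3.2]{gro_book} is the only result on modulation spaces that we use. It says that, for $f\in\Sjord$ and every $\g\in\cS(\rd)$,
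\begin{equation}\label{eq-H}
H(\xi)\coloneqq\sup_{x\in\rd}|\cV_\g f(x,\xi)|\quad\text{belongs to }L^1(\rd).
\end{equation}

Every $f\in\Sjord$ is a bounded continuous function. Indeed, take $g$ with $g(0)=1$. The Fourier transform of $f\,\overline{g(\cdot-x)}$ is $V_gf(x,\cdot)$, whose $L^1$ norm is at most $\|f\|_{(g)}$. Hence $f$ is continuous near $x$, and $|f(x)|\le c\|f\|_{(g)}$.

\section{Fresnel integrability of functions in $M^{\infty,1}$}\label{sec-main}

\begin{definition}\label{def-fresnel}
A bounded measurable function $f$ on $\rd$ is Fresnel integrable if, for every $\vp\in\cS(\rd)$ with $\vp(0)=1$, the integrals
\[
T_\veps(f)\coloneqq\ird F_+(y)f(y)\vpe(y)\,dy
\]
converge as $\veps\downarrow0$ to a limit independent of $\vp$. The limit is denoted by $L(f)$.
\end{definition}

Expanding $|y-x|^2$ gives the following identity, which we record in two equivalent forms:
\begin{equation}\label{eq-square}
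F_+(y)\overline{F_+(y-x)}=c^2\,\overline{E(x)}\,e^{\hbi x\cdot y},
\qquad
e^{-\hbi x\cdot y}F_+(y)=\overline{E(x)}\,F_+(y-x).
\end{equation}

\begin{lemma}[Diagonal formula]\label{lem-diag}
Every $f\in\Sjord$ is Fresnel integrable, and for every $\g\in\cS(\rd)$
\begin{equation}\label{eq-diag}
\lan\g,F_+\ran\,L(f)=c\ird\overline{E(x)}\,\cV_\g f(x,x)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $\vp\in\cS(\rd)$ with $\vp(0)=1$. Since $\vpe(y)=c\int\hat\vp(\eta)e^{\hbi\veps\eta\cdot y}d\eta$ and $f$ is bounded, Fubini's theorem gives
\begin{equation}\label{eq-cutoff}
\cV_\g(f\vpe)(x,\xi)=c\ird\hat\vp(\eta)\,\cV_\g f(x,\xi+\veps\eta)\,d\eta.
\end{equation}
For every $y$ we have $\lan\g,F_+\ran=\int\overline{F_+(y-x)}\g(y-x)\,dx$. Using this, then \eqref{eq-square}, then \eqref{eq-cutoff}, we get
\begin{equation}\label{eq-key}
\begin{aligned}
\lan\g,F_+\ran\,T_\veps(f)
&=\irdd F_+(y)\overline{F_+(y-x)}\,\g(y-x)f(y)\vpe(y)\,dy\,dx\\
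&=c\ird\overline{E(x)}\,\cV_\g(f\vpe)(x,x)\,dx\\
&=c^2\irdd\hat\vp(\eta)\,\overline{E(x)}\,\cV_\g f(x,x+\veps\eta)\,dx\,d\eta.
\end{aligned}
\end{equation}
The first double integral converges absolutely because $\g,f\vpe\in L^1$, and the last one by \eqref{eq-H}. After the substitution $x=\xi-\veps\eta$ the last integrand becomes
\[
\hat\vp(\eta)\,\overline{E(\xi-\veps\eta)}\,\cV_\g f(\xi-\veps\eta,\xi).
\]
This is continuous in $\veps$ and dominated by $|\hat\vp(\eta)|H(\xi)\in L^1(\rdd)$. As $c\int\hat\vp=\vp(0)=1$, it follows that $\lan\g,F_+\ran T_\veps(f)$ tends to the right-hand side of \eqref{eq-diag}, which does not involve $\vp$.

Choosing one $\g$ with $\lan\g,F_+\ran\ne0$, say $\g=F_+e^{-|\cdot|^2}$, shows that $f$ is Fresnel integrable. Then \eqref{eq-diag} holds for every $\g$.
\end{proof}

\subsection{Main result}
We now average the diagonal formula over the translates of the diagonal.

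\begin{theorem}[{\cite[Theorem 3.4]{MNT}}]\label{thm-main}
Every $f\in\Sjord$ is Fresnel integrable. For all $g,\g\in\cS(\rd)$ with $\lan\g,g\ran\ne0$ we have
\begin{equation}\label{eq-parseval}
L(f)=\frac{1}{\lan\g,g\ran}\irdd V_gF_+(x,\xi)\,\cV_\g f(x,\xi)\,dx\,d\xi,
\end{equation}
and the integral converges absolutely.
\end{theorem}

\begin{proof}
The first claim is part of Lemma \ref{lem-diag}. For a window $g$ put $\Phi_g\coloneqq\cF(F_+\bar g)$. This is a Schwartz function, since $F_+\bar g$ is one. By the second identity in \eqref{eq-square},
\begin{equation}\label{eq-VF}
V_gF_+(x,x+\eta)=\overline{E(x)}\,e^{-\hbi\eta\cdot x}\,\Phi_g(\eta).
\end{equation}
With $\xi=x+\eta$, the integrand in \eqref{eq-parseval} is therefore dominated by $|\Phi_g(\eta)|H(x+\eta)$, which is integrable on $\rdd$.

Next, applying \eqref{eq-diag} to the window $y\mapsto e^{\hbi\eta\cdot y}\g(y)$ and multiplying by $c$ gives
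\begin{equation}\label{eq-lines}
\overline{\Phi_\g(\eta)}\,L(f)=c^2\ird\overline{E(x)}\,e^{-\hbi\eta\cdot x}\,\cV_\g f(x,x+\eta)\,dx.
\end{equation}
Multiply \eqref{eq-lines} by $c^{-2}\Phi_g(\eta)$ and integrate in $\eta$. By \eqref{eq-VF}, the right-hand side becomes the integral in \eqref{eq-parseval}. By Plancherel's theorem and $|F_+|=c$, the left-hand side becomes
\[
c^{-2}\lan\Phi_g,\Phi_\g\ran L(f)=c^{-2}\lan F_+\bar g,F_+\bar\g\ran L(f)=\lan\g,g\ran L(f).\qedhere
\]
\end{proof}

\begin{remark}
The smoothness of the cutoff plays no role. The proof of Lemma \ref{lem-diag} shows that $T_\veps(f)\to L(f)$ for every continuous $\vp$ with $\vp,\hat\vp\in L^1(\rd)$ and $\vp(0)=1$.
\end{remark}

\subsection{Distributions in $W^{\infty,1}$}
The space $\fSjord=\cF\Sjord$ consists of the $f\in\cS'(\rd)$ such that
\[
K(x)\coloneqq\sup_{\xi\in\rd}|\cV_\g f(x,\xi)|\quad\text{belongs to }L^1(\rd)
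\]
for one, and then for every, $\g\in\cS(\rd)\smo$. Definition \ref{def-fresnel} extends to distributions if $T_\veps(f)$ is read as the action of $f$ on the test function $F_+\vpe$. In \cite{MNT} the regularized integral is instead defined by the right-hand side of \eqref{eq-star} below, and we check that the two definitions agree.

\begin{theorem}\label{thm-W}
Lemma \ref{lem-diag} and Theorem \ref{thm-main} hold for every $f\in\fSjord$. Moreover, if $\lan\g,g\ran\ne0$ then
\begin{equation}\label{eq-star}
T_\veps(f)=\frac{1}{\lan\g,g\ran}\irdd V_gF_+(x,\xi)\,\cV_\g(f\vpe)(x,\xi)\,dx\,d\xi.
\end{equation}
\end{theorem}

\begin{proof}
If $\Psi\in\cS(\rdd)$ and $f\in\cS'(\rd)$, then $\int f(\Psi(z,\cdot))\,dz=f(\int\Psi(z,\cdot)\,dz)$. We apply this to the Schwartz functions
\[
(\eta,y)\mapsto\hat\vp(\eta)e^{\hbi(\xi+\veps\eta)\cdot y}\g(y-x)
\quad\text{and}\quad
(x,y)\mapsto(F_+\vpe)(y)\,(\overline{F_+}\g)(y-x),
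\]
and obtain \eqref{eq-cutoff} and the first two equalities in \eqref{eq-key}. The last integrand in \eqref{eq-key} is now dominated by $|\hat\vp(\eta)|K(x)$, with no substitution, and \eqref{eq-diag} follows as before. The proof of Theorem \ref{thm-main} is unchanged, except that the majorant is $|\Phi_g(\eta)|K(x)$.

Finally, \eqref{eq-cutoff} shows that $f\vpe\in\fSjord$. Also $L(f\vpe)=T_\veps(f)$, because $F_+\vpe\vp_\delta\to F_+\vpe$ in $\cS(\rd)$ as $\delta\downarrow0$. Hence \eqref{eq-star} is \eqref{eq-parseval} applied to $f\vpe$.
\end{proof}

\section{Exact norms for arbitrary windows}\label{sec-norm}

Let $U_t=e^{\frac{i\hbar t}{2}\Delta}$ be the free Schr\"odinger propagator, that is, the Fourier multiplier with symbol $e^{-\frac{it}{2\hbar}|\xi|^2}$. It is continuous on $\cS(\rd)$ and on $\cS'(\rd)$, and $U_1h=F_+\ast h$ for $h\in L^1(\rd)$. Recall also that $\|F_+\|_{M^{1,\infty}_{(\g)}}\coloneqq\sup_\xi\int|V_\g F_+(x,\xi)|\,dx$.

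\subsection{The norm of the Fresnel integral}
The upper bound in the next result is read off from \eqref{eq-lines}. For the lower bound we use slowly modulated chirps, as is done with Gaussians in \cite[Theorem 4.1]{MNT}.

\begin{theorem}\label{thm-norm}
For every $g\in\cS(\rd)\smo$,
\[
\sup_{f\in\Sjord\smo}\frac{|L(f)|}{\|f\|_{(g)}}=\frac{c}{\|U_1g\|_{L^\infty}}=\inf_{\g}\frac{\|F_+\|_{M^{1,\infty}_{(\g)}}}{|\lan\bar g,\g\ran|},
\]
where $\g$ ranges over the Schwartz functions with $\lan\bar g,\g\ran\ne0$. The supremum does not change if $f$ is restricted to $\cS(\rd)$.
\end{theorem}

\begin{proof}
By \eqref{eq-square} we have $|\Phi_{\bar g}|=c|F_+\ast g|=c|U_1g|$. Thus \eqref{eq-lines} with $\g=\bar g$ yields
\[
|U_1g(\eta)|\,|L(f)|\le c\|f\|_{(g)},\qquad\eta\in\rd,
\]
and the supremum is at most $c/\|U_1g\|_{L^\infty}$.

Conversely, fix $\rho\in\cS(\rd)$ with $\rho\ge0$ and $\int\rho=1$. For $\delta>0$ set $r(\xi)=\delta^d\rho(\delta\xi)$ and $f_\delta=\cF^{-1}(Er)\in\cS(\rd)$. Then $L(f_\delta)=U_1f_\delta(0)=c\int r=c$. By Plancherel's theorem,
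\[
V_gf_\delta(x,\xi)=c\,E(\xi)\ird e^{\hbi\eta\cdot(x+\xi)}E(\eta)\overline{\hat g(\eta)}\,r(\xi+\eta)\,d\eta.
\]
If $r(\xi+\eta)$ is replaced by $r(\xi)$, the right-hand side becomes $E(\xi)r(\xi)\overline{U_1g(-x-\xi)}$. Therefore
\[
\sup_{x\in\rd}|V_gf_\delta(x,\xi)|\le r(\xi)\|U_1g\|_{L^\infty}+c\ird|\hat g(\eta)|\,|r(\xi+\eta)-r(\xi)|\,d\eta.
\]
Since $\|r(\cdot+\eta)-r\|_{L^1}\le\delta|\eta|\,\|\nabla\rho\|_{L^1}$, integration in $\xi$ gives $\|f_\delta\|_{(g)}\le\|U_1g\|_{L^\infty}+O(\delta)$. Letting $\delta\downarrow0$ proves the first equality and the last assertion.

For the second equality, note that $\|F_+\|_{M^{1,\infty}_{(\g)}}=\|\Phi_\g\|_{L^1}$ by \eqref{eq-VF}, while $\lan\bar g,\g\ran=c^{-2}\lan\Phi_\g,\Phi_{\bar g}\ran$. The map $\g\mapsto\Phi_\g$ is a bijection of $\cS(\rd)$, which is dense in $L^1(\rd)$. By $L^1$--$L^\infty$ duality, the infimum equals $c^2/\|\Phi_{\bar g}\|_{L^\infty}=c/\|U_1g\|_{L^\infty}$.
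\end{proof}

\subsection{Application to the Schr\"odinger equation}

\begin{theorem}\label{thm-schro}
For every $g\in\cS(\rd)\smo$ and $t\ne0$,
\[
\sup_{f\in\Sjord\smo}\frac{\|U_tf\|_{L^\infty}}{\|f\|_{(g)}}=\frac{(2\pi\hbar)^{-d/2}}{\|U_tg\|_{L^\infty}}.
\]
\end{theorem}

\begin{proof}
Suppose first that $t=1$, and put $N=c/\|U_1g\|_{L^\infty}$. The supremum is at least $N$ by Theorem \ref{thm-norm}, since $U_1f(0)=L(f)$ for $f\in\cS(\rd)$.

For the opposite inequality, let $f\in\Sjord$ and $\vp=e^{-|\cdot|^2}$. Then $c\|\hat\vp\|_{L^1}=1$, so $\|f\vpe\|_{(g)}\le\|f\|_{(g)}$ by \eqref{eq-cutoff}. As $f\vpe$ is integrable, $U_1(f\vpe)(a)$ is the Fresnel integral of $(f\vpe)(a+\cdot)$. The norm is translation invariant, hence $\|U_1(f\vpe)\|_{L^\infty}\le N\|f\|_{(g)}$. This bound passes to the limit, because $U_1(f\vpe)\to U_1f$ in $\cS'(\rd)$.

The case $t>0$ reduces to $t=1$ by the dilation $Df=f(\sqrt t\,\cdot)$, which satisfies $DU_t=U_1D$ and $\|Df\|_{(Dg)}=\|f\|_{(g)}$. The case $t<0$ then follows from $\overline{U_tf}=U_{-t}\bar f$ and $\|\bar f\|_{(\bar g)}=\|f\|_{(g)}$.
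\end{proof}

\begin{example}
Let $g(x)=c\exp\big(-\frac{1}{2\hbar}\sum_jq_jx_j^2\big)$ with $q_1,\dots,q_d>0$. Then
\[
U_tg(x)=c\prod_{j=1}^d(1+itq_j)^{-1/2}\exp\Big(-\frac{q_jx_j^2}{2\hbar(1+itq_j)}\Big),
\]
whose modulus is largest at $x=0$. The norms in Theorems \ref{thm-norm} and \ref{thm-schro} are thus $\prod_j(1+q_j^2)^{1/4}$ and $\prod_j(1+t^2q_j^2)^{1/4}$, the values found in \cite[Theorems 4.1 and 4.3]{MNT}.
\end{example}

\begin{remark}\label{rem-KKI}
In our normalization, the identity of Kato, Kobayashi and Ito \cite{KKI1} reads
\[
V_{U_tg}U_tf(x,\xi)=e^{-\frac{it}{2\hbar}|\xi|^2}V_gf(x-t\xi,\xi).
\]
Let $f\in\cS(\rd)$, take $t=1$, $x=0$, $g=\bar\g$, and integrate in $\xi$. Fourier inversion then gives \eqref{eq-diag}. In this sense the diagonal formula is the Fourier inversion formula transported by the free flow. It depends on the phase being exactly quadratic, and does not replace the estimates developed in \cite{MNT2} for phases of higher order.
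\end{remark}

\end{document}
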